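\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\prms}{\mathbf{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dA}{\widehat{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
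\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the cuspidal Weyl law]{A short proof of the cuspidal Weyl law with a power saving for Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a congruence quotient of the symmetric space of a simply connected, simple Chevalley group.
Finis and Lapid proved the Weyl law for the cusp forms on $X$ with a power saving in the remainder.
We give a short proof of their theorem which uses neither Arthur's trace formula nor Eisenstein series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
On a compact Riemannian manifold $X$ of dimension $d$, the Laplacian has
\[
c_d\vol(X)T^d+O(T^{d-1}),\qquad c_d=\frac1{(4\pi)^{d/2}\Gamma(\frac d2+1)},
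\]
eigenvalues in $[0,T^2]$ \cite{Ho}.
If $X$ is a non-compact locally symmetric space of finite volume, the same main term has to be shared between
the discrete and the continuous spectrum.
Selberg \cite{Se} showed that for congruence subgroups of $\SL(2,\Z)$ the cusp forms account for all of it.
The work of Phillips and Sarnak \cite{PS} suggests that this fails for a generic non-uniform lattice in $\SL(2,\R)$,
so one expects any proof to use arithmetic.

\subsection{}
Write $N_{X,\cusp}(T)$ for the number of linearly independent cusp forms on $X$ with Laplace eigenvalue at most $T^2$.
Donnelly \cite{Do} proved in general that this is at most $(c_d\vol(X)+o(1))T^d$.
The matching lower bound was found by Miller for $\SL(3,\Z)$ \cite{Mi}, by M\"uller for $\SL(n)$ \cite{Mu1},
and by Lindenstrauss and Venkatesh for congruence subgroups of all split adjoint groups \cite{LV}.
Finis and Lapid then obtained a remainder term \cite[Theorem 1.1]{FL}. Our aim is to give a simpler proof of their result.

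\begin{theorem}[Finis--Lapid] \label{thm: main}
For every simply connected, simple Chevalley group $G$ there is a $\delta>0$ with the following property.
If $\Gamma\subset G(\Q)$ is a congruence subgroup, $K_\infty\subset G(\R)$ is a maximal compact subgroup
and $X=\Gamma\backslash G(\R)/K_\infty$, then
\[
N_{X,\cusp}(T)=c_d\vol(X)T^d+O_\Gamma(T^{d-\delta}),\qquad T\ge1,\quad d=\dim X.
\]
\end{theorem}

The group $\Gamma$ may have torsion, and $\delta$ does not depend on it.

The proof in \cite{FL} amplifies the non-cuspidal terms of Arthur's trace formula.
It relies on Langlands's spectral decomposition, on Arthur's truncation, on Wallach's theorem on the residual spectrum,
and on the estimate of Finis and Matz \cite{FM} for the whole geometric side.
The amplifier, obtained from the Stone--Weierstrass theorem, has to be large on non-tempered parameters as well,
and it changes from one small spectral ball to the next.

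We return instead to the idea of \cite{LV}, which is to combine wave operators and Hecke operators at a prime $p$
into an operator $\aleph_p$ with cuspidal image.
The new point is a normalization. We write down an explicit $\aleph_p$ which is the identity plus a bounded number of terms,
each oscillating like $p^{i\sprod\lambda\mu}$, $\mu\ne0$, in the archimedean spectral parameter $\lambda$.
On averaging over $p\le T^\epsilon$ these terms cancel in mean square.
The average still has cuspidal image, and it is close to the identity.
It follows that at most points of $X$, almost all of the spectral function of the Laplacian comes from cusp forms.
We then integrate over $X$, and control the cusps by counting balls of radius $1/T$.
The background required is the covering of $X$ by Siegel sets, strong approximation, the basic theory of the spherical transform
and of the wave equation, and the prime number theorem in a fixed progression.

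Several ideas are borrowed. Proposition \ref{prop: kill} is the mechanism of \cite{LV}, of which we include a proof.
Averaging over the primes $p\le T^\epsilon$ that are $1$ modulo the level is the idea of \cite{FL}.
Lower bounds were drawn from the diagonal of an automorphic kernel in \cite{Mi} and \cite{LV}.
Lemma \ref{lem: local} is the usual Tauberian argument \cite{Ho}, and in Proposition \ref{prop: cusp} we subtract a constant term
as in the classical proof that the cuspidal spectrum is discrete \cite{Go}.

\subsection{}
Much better remainders are known when one has enough information on automorphic $L$-functions, as for $\SL(n)$ \cite{LM},
the split classical groups and $G_2$ \cite{FM}. Our $\delta$ is small, and we do not try to optimize it.
Weyl laws without remainder for other $K_\infty$-types are proved in \cite{Ma,Mu2}.
The paper \cite{FL} also contains variants of Theorem \ref{thm: main} for the joint spectrum of the invariant differential operators
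and for traces of Hecke operators. These are not treated here.

\subsection{}
In \S\ref{sec: review} we state the standard facts that we use.
The operators with cuspidal image are constructed in \S\ref{sec: kill}, and their average is estimated in \S\ref{sec: test}.
In \S\ref{sec: weyl} we bound the spectral function and prove Theorem \ref{thm: main}.

\section{Review of spherical analysis} \label{sec: review}

Throughout, $C$ and $c$ denote positive constants that depend \emph{only on $G$} and may change from line to line.
The constants implied by $\ll$ and $O$ may depend on $\Gamma$ as well.

\subsection{}
We realize $G$ as a closed subgroup scheme of a special linear group over $\Z$.
Fix a split maximal torus $A$, of dimension $r$, and a Borel subgroup $B=AU_0$.
Let $W$ be the Weyl group, $\Phi^+$ the set of positive roots, $\rho$ their half sum and $\Pi$ the set of simple roots.
Let $L$ be the lattice of cocharacters of $A$ and $\aaa=L\otimes\R$.
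We may assume that $K_\infty$ is the fixed group of the Chevalley involution $\theta$; it is connected.
Give $\tX=G(\R)/K_\infty$ the Killing metric, let $o$ be its base point, and put $\abs g=\dist(o,go)$.
We have $d=r+\abs{\Phi^+}$, and the entries of $g\in G(\R)$ are $O(e^{C\abs g})$.

By definition $\Gamma=G(\Q)\cap K$ for a compact open subgroup $K$ of $G(\A_\fin)$.
Let $K_p=G(\Z_p)$. Fix $N$ such that $K$ contains the principal congruence subgroup $K(N)$ of $\prod_pK_p$
and is the product of $\prod_{p\nmid N}K_p$ with a subgroup of $\prod_{p\mid N}G(\Q_p)$.
Strong approximation \cite[Theorem 7.12]{PR} gives
\[
X=G(\Q)\backslash G(\A)/K_\infty K.
\]
A function $\phi\in L^2(X)$ is cuspidal if
\[
\phi_P(g)=\int_{U(\Q)\backslash U(\A)}\phi(ug)\,du
\]
vanishes for every maximal standard parabolic subgroup $P=MU$. This agrees with the classical definition \cite[\S4]{BJ}.
Let $L^2_\cusp$ be the space of cuspidal functions and $L^2_\nc$ its orthogonal complement.

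\subsection{}
Let $S$ consist of $\infty$ and finitely many primes not dividing $N$.
For a standard Levi subgroup $M$, possibly $G$, let $\Hecke(M_S)$ be the algebra of smooth, compactly supported functions on
$M_S=\prod_{v\in S}M(\Q_v)$ that are bi-invariant under each $K_v\cap M(\Q_v)$.
We regard $f\in\Hecke(G_S)$ also as a function on $G(\A)$, by tensoring with the characteristic function of the part of $K$ outside $S$.
Haar measures are chosen to give volume $1$ to $K$, to $K_\infty$ and to the $K_p$, $p\nmid N$, to induce the Riemannian measure on $\tX$,
and to be compatible with the Iwasawa decompositions. The operator
\[
R(f)\phi(g)=\int f(y)\phi(gy)\,dy
\]
is bounded on $L^2(X)$, has its image in the continuous functions, and preserves $L^2_\cusp$ and $L^2_\nc$.
Put $f^*(g)=\overline{f(g^{-1})}$.

Let $\dA=\operatorname{Hom}(L,\C^*)$, and write $t^\nu$ for the value of $t\in\dA$ at $\nu\in L$.
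Given $\lambda\in\aaa_\C^*$ and $t=(t_p)_{p\in S\setminus\{\infty\}}$ with $t_p\in\dA$, define a character of $A_S$ by
\[
\chi_{\lambda,t}(\nu(y))=\abs{y_\infty}^{i\sprod\lambda\nu}\prod_p t_p^{\,v_p(y_p)\nu},\qquad \nu\in L,\ y\in\prod_{v\in S}\Q_v^*.
\]
Denote the modulus function of a group $P$ by $\delta_P$. The transform of $f\in\Hecke(M_S)$ is
\[
\hat f(\lambda,t)=\int_{A_S}\int_{(U_0\cap M)_S}\chi_{\lambda,t}(a)\,\delta_{B\cap M}(a)^{1/2}f(au)\,du\,da.
\]
We call $(\lambda,t)$ tempered if $\chi_{\lambda,t}$ is unitary.
The following facts are in \cite{GV} for the real place and in \cite{Gr,Mac} for the finite places.

\begin{enumerate}
\item[(H1)] (Harish-Chandra, Satake.) The transform is an algebra isomorphism of $\Hecke(M_S)$ onto
$\mathrm{PW}(\aaa_\C^*)^{W_M}\otimes\bigotimes_p\C[\dA]^{W_M}$.
Here $W_M$ is the Weyl group of $M$, and $\mathrm{PW}(\aaa_\C^*)$ consists of the Fourier transforms of functions in $C_c^\infty(\aaa)$.
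If $P=MU$ is standard and $f\in\Hecke(G_S)$, then
\[
f^P(m)=\delta_P(m)^{1/2}\int_{U_S}f(mu)\,du
\]
lies in $\Hecke(M_S)$ and has the same transform as $f$.

\item[(H2)] (Supports.) A function $f\in\Hecke(G(\R))$ is supported in $\abs g\le R$ if and only if $\hat f$ is the Fourier transform
of a function supported in the ball of radius $R$ about $0$ in $\aaa$.
A fixed element of $\C[\dA]^W$ is the transform of a function on $G(\Q_p)$ supported in $\bigcup_\nu K_p\nu(p)K_p$,
where $\nu$ runs over a finite set independent of $p$.

\item[(H3)] (Plancherel formula.) For $f\in\Hecke(G_S)$ we have $\widehat{f^*}=\overline{\hat f}$ on the tempered set, and
\[
\norm f_2^2=\int_{\aaa^*}\int\abs{\hat f(\lambda,t)}^2\prod_p d\pl_p(t_p)\,\beta(\lambda)\,d\lambda.
\]
Here $\pl_p$ is a probability measure on the maximal compact subgroup of $\dA$, and $\beta(\lambda)$ is a constant multiple of
$\prod_{\alpha\in\Phi^+}\sprod\lambda{\alpha^\vee}\tanh(\frac\pi2\sprod\lambda{\alpha^\vee})$.
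\end{enumerate}

\subsection{} \label{sec: spectral}
Let $\Delta\ge0$ be the Laplacian and $E_T$ the spectral projection of $\sqrt\Delta$ for $[0,T]$.
The spectral function of $X$ is
\[
e_T(x)=\sup\{\abs{\phi(x)}^2:\phi\in E_TL^2(X),\ \norm\phi_2\le1\}.
\]
It equals $\sum_j\abs{\phi_j(x)}^2$ for any orthonormal basis $(\phi_j)$ of $E_TL^2(X)$.
Define $e_T^\cusp$ and $e_T^\nc$ in the same way from $L^2_\cusp$ and $L^2_\nc$. Then
\begin{equation} \label{eq: count}
e_T=e_T^\cusp+e_T^\nc,\qquad N_{X,\cusp}(T)=\int_Xe_T^\cusp(x)\,dx.
\end{equation}
The spectral function of $\tX$ is the constant
\begin{equation} \label{eq: free}
\tilde e_T=\int_{\norm\lambda^2+\norm\rho^2\le T^2}\beta(\lambda)\,d\lambda=c_dT^d+O(T^{d-1}),\qquad T\ge1.
\end{equation}
Indeed, $\beta$ is homogeneous of degree $d-r$ up to an error $O((1+\norm\lambda)^{d-r-1})$,
and the leading coefficient is determined by the asymptotic $(4\pi t)^{-d/2}$ of the heat kernel on the diagonal.

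Let $\varphi$ be an even Schwartz function on $\R$ whose Fourier transform is supported in $[-\eta,\eta]$.
Since waves propagate at unit speed, $\varphi(\sqrt\Delta)$ is given, both on $\tX$ and on $X$, by convolution with a function
$k_\varphi\in\Hecke(G(\R))$ supported in $\abs g\le\eta$. For real $\lambda$ we have
$\hat k_\varphi(\lambda)=\varphi(\sqrt{\norm\lambda^2+\norm\rho^2})$.
We fix an even Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[-1,1]$ and the Fourier transform of $\psi$ is supported in $[-1,1]$.

\begin{lemma} \label{lem: local}
Let $T\ge1$ and $x\in\tX$. If $\dist(x,\gamma x)>T^{-1/2}$ for all non-central $\gamma\in\Gamma$, then
$e_T(x)=c_dT^d+O(T^{d-1/2})$.
\end{lemma}

\begin{proof}
Put $\ell=T^{1/2}$ and $x=go$.
Let $\sigma$ and $\tilde\sigma$ be the even measures on $\R$ that give $[-t,t]$ the mass $e_t(x)$ and $\tilde e_t$, respectively.
Then $\sigma(\varphi)=\tilde\sigma(\varphi)$ for every Schwartz function $\varphi$ with Fourier transform supported in $[-1/\ell,1/\ell]$.
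Indeed, we may assume that $\varphi$ is even. In that case $\tilde\sigma(\varphi)=k_\varphi(1)$, while $\sigma(\varphi)$ is the sum of
$k_\varphi(g^{-1}\gamma g)$ over $\Gamma$ modulo its central elements, and only the identity contributes.

Take first $\varphi(s)=\psi((s-t)/\ell)$. By \eqref{eq: free}, both measures give $[t-\ell,t+\ell]$ a mass $O(\ell(\abs t+\ell)^{d-1})$.
Next let $\varphi$ be the convolution of $1_{[-T,T]}$ with the multiple of $\psi(\cdot/\ell)$ of integral $1$. Then
\[
\varphi(s)-1_{[-T,T]}(s)\ll\bigl(1+\bigl|\abs s-T\bigr|/\ell\bigr)^{-d-1},
\]
and the right-hand side has integral $O(\ell T^{d-1})$ for both measures. Hence $e_T(x)=\tilde e_T+O(\ell T^{d-1})$.
\end{proof}

\section{An annihilation lemma} \label{sec: kill}

For each maximal standard parabolic subgroup $P=MU$, fix a cocharacter $\omega_P\ne0$ of the center of $M$.

\begin{lemma} \label{lem: F}
There is a Laurent polynomial $F(s,t)$ on $\dA\times\dA$, with rational coefficients, such that
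\begin{enumerate}
\item $F$ is invariant under $W\times W$;
\item $F$ is divisible by $1-s^{\omega_P}t^{\omega_P}$ for every $P$;
\item $F(s,t)=1-\sum_{\mu\in L\setminus\{0\}}F_\mu(t)s^\mu$ for certain Laurent polynomials $F_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all $\pm w\omega_P$, $w\in W$. Choose a linear form on $\aaa$ with no zero in $\Omega$,
and let $\Omega^+$ be the part of $\Omega$ where it is positive. Put
\[
F(s,t)=\frac1{\abs W}\sum_{w\in W}\ \prod_{\mu\in w\Omega^+}\ \prod_{\nu\in\Omega}(1-s^\mu t^\nu).
\]
The first property is clear.
Each $w\Omega^+$ contains $\omega_P$ or $-\omega_P$, so each product has the factor $1-s^{\omega_P}t^{\omega_P}$ or $1-s^{-\omega_P}t^{-\omega_P}$.
These differ by a unit, which gives the second property.
Finally, $w\Omega^+$ lies in an open half-space, so no non-empty sum of its elements vanishes.
Thus in each product the only term free of $s$ is $1$.
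\end{proof}

Define $p^{i\lambda}\in\dA$ by $(p^{i\lambda})^\mu=p^{i\sprod\lambda\mu}$.

\begin{proposition} \label{prop: kill}
Let $k\in\Hecke(G(\R))$, let $p\equiv1\pmod N$ be a prime, and put $S=\{\infty,p\}$. Let $f\in\Hecke(G_S)$ be the function with
\[
\hat f(\lambda,t)=F(p^{i\lambda},t)\,\hat k(\lambda).
\]
Then $R(f)$ vanishes on $L^2_\nc$.
\end{proposition}

\begin{proof}
The function $f$ exists by (H1). Since $R(f)$ is bounded and preserves $L^2_\nc$, it suffices to show that $R(f)\phi$ is cuspidal for $\phi\in C_c(X)$.
Fix a maximal standard $P=MU$, and put $\omega=\omega_P$ and $a=\omega(p)\in A(\Q)$.
Write $a=a_Sa^S$ for the components of $a$ in $S$ and outside $S$.
Both are central in $M(\A)$. Moreover $\delta_P(a_S)=1$ by the product formula, and $a^S\in K(N)$ because $p\equiv1\pmod N$.

The quotient of $F$ by $1-s^\omega t^\omega$ is invariant under $W_M\times W_M$, since $W_M$ fixes $\omega$.
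Also $s^\omega t^\omega=\chi_{\lambda,t}(a_S)$ when $s=p^{i\lambda}$.
By (H1) there is therefore an $f_1\in\Hecke(M_S)$ with $\hat f=(1-\chi_{\lambda,t}(a_S))\hat f_1$, that is,
\begin{equation} \label{eq: difference}
f^P(m)=f_1(m)-f_1(a_S^{-1}m).
\end{equation}

By the Iwasawa decomposition, it is enough to evaluate $(R(f)\phi)_P$ at the points $m_0\kappa$ with $m_0\in M(\A)$ and $\kappa\in\prod_{q\ne p}K_q$.
Its value there is
\[
\int_{G_S}f(y)\phi_P(m_0y\kappa)\,dy=\int_{M_S}f^P(m)\Psi(m)\,dm,\qquad\Psi(m)=\delta_P(m)^{-1/2}\phi_P(m_0m\kappa).
\]
Now $\phi_P$ is left invariant under $M(\Q)$ and right invariant under $K(N)$, which is normalized by $\kappa$. Hence
\[
\phi_P(m_0a_Sm\kappa)=\phi_P\bigl(a\,m_0m\,(a^S)^{-1}\kappa\bigr)=\phi_P(m_0m\kappa).
\]
Thus $\Psi(a_Sm)=\Psi(m)$, and the integral vanishes by \eqref{eq: difference}.
\end{proof}

\begin{remark}
For $\SL(2)$ one gets $F=\frac12(s+s^{-1})(s+s^{-1}-t-t^{-1})$.
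The last factor is the difference between a wave operator and a Hecke operator, as in \cite[\S2]{LV}.
The other factor makes the constant term in $s$ equal to $1$.
\end{remark}

\section{Test functions} \label{sec: test}

From now on $Z$ is a parameter, large in terms of $\Gamma$, and $T\ge Z^2$. In the end $Z$ will be a small power of $T$.

\subsection{}
Let $k\in\Hecke(G(\R))$ be the kernel of $\psi(\sqrt\Delta/T)$. It is supported in $\abs g\le1/T$. By \eqref{eq: free},
\begin{equation} \label{eq: k}
\norm k_2^2\ll T^d,\qquad\norm{\nabla k}_2^2=\sprod{\Delta k}k\ll T^{d+2}.
\end{equation}
As $\psi\ge1$ on $[-1,1]$, the operator $R(k)$ has an inverse of norm at most $1$ on $E_TL^2_\cusp$ and on $E_TL^2_\nc$. Therefore
\begin{equation} \label{eq: major}
e_T^\bullet(x)\le\sup\{\abs{R(k)\phi(x)}^2:\phi\in L^2_\bullet,\ \norm\phi_2\le1\},\qquad\bullet\in\{\cusp,\nc\}.
\end{equation}

Let $\prms$ be the set of primes $p\le Z$ with $p\equiv1\pmod N$, so that $Y=\abs\prms\gg Z/\log Z$, and let $S=\{\infty\}\cup\prms$.
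For $p\in\prms$ let $f_p$ be the function attached to $k$ in Proposition \ref{prop: kill}. Our test function is
\[
h=k-\frac1Y\sum_{p\in\prms}f_p\in\Hecke(G_S).
\]
By Proposition \ref{prop: kill},
\begin{equation} \label{eq: same}
R(h)=R(k)\quad\text{on }L^2_\nc.
\end{equation}
By Lemma \ref{lem: F} we have $\hat h=\Theta\hat k$, where
\[
\Theta(\lambda,t)=\sum_{\mu\ne0}\frac1Y\sum_{p\in\prms}F_\mu(t_p)\,p^{i\sprod\lambda\mu}.
\]
Here $\mu$ runs over a fixed finite set. On the tempered set the $F_\mu(t_p)$, and hence $\Theta$, are $O(1)$.

Each term of $h*h^*$ involves at most two primes of $\prms$. So (H2) shows that for $g\in G(\A)$,
\begin{equation} \label{eq: support}
h*h^*(g)\ne0\ \Longrightarrow\
\begin{cases}\abs{g_\infty}\le C\log Z,\ \text{and}\\ Dg_\fin\text{ is integral for some integer }1\le D\ll Z^C.\end{cases}
\end{equation}

\subsection{}
The first estimate says that $h$ is much smaller than $k$.

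\begin{lemma} \label{lem: small}
We have $\norm h_2^2\ll T^d/Y$.
\end{lemma}

\begin{proof}
Put $J(\lambda)=(1+\norm\lambda^2)^{-r}$. Then $\hat k(\lambda)^2\beta(\lambda)\ll T^{d-r}J(\lambda/T)$ on $\aaa^*$.
Since $J$ and $\nabla J$ are integrable, the Fourier transform of $J$ at $H\in\aaa$ is $O((1+\norm H)^{-1})$.
For distinct $p,q\in\prms$ we have $\abs{\log(p/q)}\ge1/Z$.
Expanding the square, we get for every $\mu\ne0$ and every tempered $t$
\[
\int_{\aaa^*}\Bigl|\frac1Y\sum_{p\in\prms}F_\mu(t_p)\,p^{i\sprod\lambda\mu}\Bigr|^2J(\lambda/T)\,d\lambda
\ll T^r\Bigl(\frac1Y+\frac ZT\Bigr)\ll\frac{T^r}Y.
\]
The lemma follows from (H3), since the $\pl_p$ are probability measures.
\end{proof}

The second estimate takes the place of the stationary phase bounds for spherical functions in \cite{BP,MT}.

\begin{lemma} \label{lem: decay}
For $g\in G(\A)$ we have $h*h^*(g)\ll T^d(1+T\abs{g_\infty})^{-1/2}$.
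\end{lemma}

\begin{proof}
Let $h_1\in\Hecke(G_S)$ have the transform $\Theta(\lambda,t)\Theta(-\lambda,t^{-1})\hat k(\lambda)$, which is $\abs\Theta^2\hat k$ on the tempered set.
By (H3), $\norm{h_1}_2\ll\norm k_2$ and $h*h^*=h_1*k^*$. Writing $k_g(y)=k(g^{-1}y)$, we thus have
\[
h*h^*(g)=h*h^*(\kappa g)=\sprod{h_1}{k_{\kappa g}},\qquad\kappa\in K_\infty.
\]
Let $H$ be the tangent vector at $o$ with $\exp_oH=g_\infty o$, so that $\norm H=\abs{g_\infty}$.
The orbit $K_\infty H$ is connected. Its barycenter is $0$, because $K_\infty$ fixes no non-zero tangent vector.
Its orthogonal projection to $\R H$ therefore contains the segment from $0$ to $H$.
Consequently the orbit contains $1+\lfloor T\norm H/3\rfloor$ points $\kappa_jH$ at mutual distances at least $3/T$.
As $\tX$ has non-positive curvature, $\exp_o$ does not decrease distances.
Hence the functions $k_{\kappa_jg}$ have disjoint supports, and Bessel's inequality gives
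\[
(1+\lfloor T\norm H/3\rfloor)\,\abs{h*h^*(g)}^2\le\norm{h_1}_2^2\,\norm k_2^2\ll T^{2d}.\qedhere
\]
\end{proof}

\section{Pointwise bounds and the Weyl law} \label{sec: weyl}

\subsection{}
Let $\ball\subset\tX$ be the ball of radius $\log Z$ about $o$, and let $X_Z$ be its image in $X$.
Let $\GG$ be the set of $\gamma\in G(\Q)$ whose entries have absolute value at most $Z^{C_0}$ and a common denominator at most $Z^{C_0}$.
By \eqref{eq: support} we can fix $C_0$, depending only on $G$, such that the following holds for large $Z$.
If $g\in G(\R)$ and $x=go\in\ball$, then $\GG$ contains
\begin{itemize}
\item every $\gamma\in G(\Q)$ with $h*h^*(g^{-1}\gamma g)\ne0$;
\item every $\gamma\in\Gamma$ with $\dist(x,\gamma x)\le2$.
\end{itemize}
Clearly $\abs\GG\ll Z^C$.

\begin{definition}
A point $x\in\ball$ is \emph{generic} if $\dist(x,\gamma x)>T^{-1/2}$ for all non-central $\gamma\in\GG$.
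\end{definition}

The following proposition is the main step.

\begin{proposition} \label{prop: generic}
If $x$ is generic, then $e_T^\cusp(x)=c_dT^d+O\bigl(T^d(Y^{-1}+Z^CT^{-1/4})\bigr)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem: local} applies to $x$, so we only have to bound $e_T^\nc(x)$.
Write $x=go$ and let $\phi\in L^2_\nc$ have norm at most $1$. By \eqref{eq: same},
\[
R(k)\phi(x)=R(h)\phi(x)=\int_{G(\Q)\backslash G(\A)}\phi(y)\sum_{\gamma\in G(\Q)}h(g^{-1}\gamma y)\,dy.
\]
The Cauchy--Schwarz inequality and unfolding give
\[
\abs{R(k)\phi(x)}^2\ll\sum_{\gamma\in G(\Q)}h*h^*(g^{-1}\gamma g).
\]
Each of the finitely many central terms has absolute value at most $\norm h_2^2\ll T^d/Y$, by Lemma \ref{lem: small}.
The other non-zero terms have $\gamma\in\GG$, and each is $O(T^{d-1/4})$ by Lemma \ref{lem: decay}.
Now use \eqref{eq: major}.
\end{proof}

\begin{lemma} \label{lem: most}
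The non-generic points of $\ball$ form a set of volume $O(Z^CT^{-c})$.
\end{lemma}

\begin{proof}
We use a familiar fact. If $Q\ne0$ is a polynomial in $d$ variables with integer coefficients and degree at most $C$, then for $R\ge1$
\begin{equation} \label{eq: sublevel}
\vol\{y\in[-R,R]^d:\abs{Q(y)}\le\eta\}\ll R^d\eta^c.
\end{equation}
To see this, assume that $\eta<1$ and use induction on the number of variables occurring in $Q$, the case of a constant being clear.
Let $Q_1$ be the leading coefficient of $Q$ with respect to one such variable.
By induction we may discard the set where $\abs{Q_1}\le\eta^{1/2}$.
Elsewhere, $\abs Q\le\eta$ forces that variable to lie within $\eta^{1/(2C)}$ of one of at most $C$ complex roots.

Let $E_\alpha$ be the root vectors of a Chevalley basis. We use the Iwasawa coordinates $(y,z)$ on $\tX$ given by
\[
x=go,\qquad g=\exp\Bigl(\sum_{\alpha\in\Phi^+}y_\alpha E_\alpha\Bigr)a,\qquad a\in A(\R)^\circ,\qquad z_\alpha=\alpha(a)\quad(\alpha\in\Pi).
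\]
On $\ball$ the $y_\alpha$ and the $z_\alpha^{\pm1}$ are $O(Z^C)$. So is the Riemannian density, which is a monomial in $z$.
For a non-central $\gamma\in\GG$ put
\[
Q_\gamma(y,z)=\norm{\Ad(g^{-1}\gamma g)}_{\mathrm{HS}}^2-\dim G,
\]
where the Hilbert--Schmidt norm refers to the rational inner product defined by $\theta$ and the Killing form.
If $g^{-1}\gamma g\in K_\infty\exp(H)K_\infty$ with $H\in\aaa$, then $\norm H=\dist(x,\gamma x)$ and
\[
Q_\gamma=2\sum_{\alpha\in\Phi^+}\bigl(\cosh2\sprod\alpha H-1\bigr).
\]
Hence $Q_\gamma\ll1/T$ wherever $\dist(x,\gamma x)\le T^{-1/2}$.
Also $Q_\gamma$ is not identically zero, because only central elements act trivially on $\tX$.
Finally, $Q_\gamma$ is a Laurent polynomial of bounded degree, whose coefficients are rational with a common denominator $O(Z^C)$.
Clear this denominator and the negative powers of $z$, and apply \eqref{eq: sublevel} with $R\ll Z^C$ and $\eta\ll Z^C/T$.
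Summing over $\gamma\in\GG$ proves the lemma.
\end{proof}

\subsection{}
At the remaining points an upper bound is enough. Put
\[
n(x,\eta)=\#\{\gamma\in\Gamma:\dist(x,\gamma x)\le\eta\}.
\]
The ball of radius $\eta$ about $x=go$ maps to $X$ with multiplicity at most $n(x,2\eta)$.
So if $f\in L^2(\tX)$ is supported within distance $\eta$ of $o$, then
\begin{equation} \label{eq: mult}
\Bigl|\int_{\tX}f(y)\phi(gy)\,dy\Bigr|^2\le n(x,2\eta)\,\norm f_2^2\,\norm\phi_2^2,\qquad\phi\in L^2(X).
\end{equation}
With \eqref{eq: k} and \eqref{eq: major}, this gives
\begin{equation} \label{eq: trivial}
e_T^\cusp(x)\ll T^d\,n(x,2/T).
\end{equation}

\begin{proposition} \label{prop: cusp}
We have $\vol(X\setminus X_Z)\ll Z^{-c}$ and $\int_{X\setminus X_Z}e_T^\cusp(x)\,dx\ll T^dZ^{-c}$.
\end{proposition}

\begin{proof}
Finitely many $G(\Q)$-translates of a Siegel set cover $X$ \cite[\S\S13, 15]{Bo}.
Cutting them dyadically, we cover $X$ by the images of the boxes $\xi\,\mathcal Ua\mathcal A\,o$.
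Here $\mathcal U\subset U_0(\R)$ and $\mathcal A\subset A(\R)^\circ$ are fixed compact sets, $\xi$ runs over a finite subset of $G(\Q)$,
and $a$ runs over the elements of $A(\R)^\circ$ with $\alpha(a)\in\{1,2,4,\dots\}$ for all $\alpha\in\Pi$.
Say that the box has depth $j$ if $\max_{\alpha\in\Pi}\alpha(a)=2^j$.
There are $O((1+j)^r)$ boxes of depth $j$, and they lie within distance $Cj+O(1)$ of $o$.
Hence $X\setminus X_Z$ is covered by those with $2^j\gg Z^c$.
It suffices to show that the image $\mathcal D$ of a box of depth $j$ satisfies
\begin{equation} \label{eq: box}
\vol(\mathcal D)\ll2^{-j},\qquad\int_{\mathcal D}e_T^\cusp(x)\,dx\ll2^{-j}T^d.
\end{equation}

Choose $\alpha_0\in\Pi$ with $\alpha_0(a)=2^j$. The box is isometric to $(a^{-1}\mathcal Ua)\mathcal A\,o$.
This set lies in a fixed compact part of $\tX$, and on it the coordinate $y_{\alpha_0}$ is $O(2^{-j})$.
So the box has volume $O(2^{-j})$, and it is covered by $O(T^d(T^{-1}+2^{-j}))$ balls of radius $1/T$.
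Let $b>0$. If $x$ lies in such a ball, with center $x_0$, then
\[
n(x,b/T)\le\#\{\gamma\in\Gamma:\dist(x_0,\gamma x)\le(b+1)/T\}.
\]
By unfolding, the integral of the right-hand side over $X$ is $O_b(T^{-d})$. Therefore
\begin{equation} \label{eq: cover}
\int_{\mathcal D}n(x,b/T)\,dx\ll_bT^{-1}+2^{-j}.
\end{equation}
If $2^j\le T$, then \eqref{eq: box} follows from \eqref{eq: trivial} and \eqref{eq: cover}.

Suppose that $2^j>T$. Let $P=MU$ be the maximal standard parabolic subgroup for which $\alpha_0$ is a root of $U$.
Every root $\alpha$ of $U$ has $\alpha(a)\ge2^j$.
Let $x=go$ with $g\in\xi\,\mathcal Ua\mathcal A$, and let $u$ range over a fixed bounded fundamental domain for $\xi^{-1}\Gamma\xi\cap U(\R)$ in $U(\R)$.
Then
\[
\xi u\xi^{-1}g=g\exp(H_u)\qquad\text{with}\quad\norm{H_u}\ll2^{-j}.
\]
If $\phi\in L^2_\cusp$, the mean over $u$ of $R(k)\phi(g\exp H_u)$ is zero. Thus $R(k)\phi(x)$ is the mean over $u$ of
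\[
\int_{\tX}\bigl(k(y)-k(\exp(-H_u)y)\bigr)\phi(gy)\,dy.
\]
The difference in parentheses is supported within distance $O(1/T)$ of $o$.
Its $L^2$-norm is $O(2^{-j}\norm{\nabla k}_2)$, since the Killing field defined by $H_u$ has length $O(2^{-j})$ on the support of $k$.
By \eqref{eq: k}, \eqref{eq: major} and \eqref{eq: mult},
\[
e_T^\cusp(x)\ll2^{-2j}T^{d+2}\,n(x,b/T)
\]
for some $b$ depending only on $\Gamma$.
By \eqref{eq: cover}, the integral over $\mathcal D$ is $\ll2^{-2j}T^{d+1}\le2^{-j}T^d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $X'\subset X_Z$ be the image of the set of generic points. We split the integral in \eqref{eq: count} into three parts.
On $X'$ we use Proposition \ref{prop: generic}, with $Y\gg Z^{1/2}$.
The set $X_Z\setminus X'$ has volume $O(Z^CT^{-c})$ by Lemma \ref{lem: most}, and on it $e_T^\cusp\ll T^d\abs\GG\ll T^dZ^C$ by \eqref{eq: trivial}.
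The set $X\setminus X_Z$ is handled by Proposition \ref{prop: cusp}. Altogether,
\[
N_{X,\cusp}(T)=c_d\vol(X)T^d+O\bigl(T^d(Z^{-c}+Z^CT^{-c})\bigr),
\]
where $c$ and $C$ depend only on $G$, and we may assume that $c\le1\le C$.
Take $Z=T^{c/(2C)}$. This proves the theorem, with $\delta=c^2/(2C)$, for all $T$ that are large in terms of $\Gamma$.
The remaining range of $T$ is absorbed in the implied constant, since $N_{X,\cusp}$ is non-decreasing.
\end{proof}

\begin{thebibliography}{Mu2}

\bibitem[BP]{BP} V. Blomer and A. Pohl, \emph{The sup-norm problem on the Siegel modular space of rank two}, Amer. J. Math. \textbf{138} (2016), 999--1027.

\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BJ]{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic representations}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 189--207.

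\bibitem[Do]{Do} H. Donnelly, \emph{On the cuspidal spectrum for finite volume symmetric spaces}, J. Differential Geom. \textbf{17} (1982), 239--253.

\bibitem[FL]{FL} T. Finis and E. Lapid, \emph{On the remainder term of the Weyl law for congruence subgroups of Chevalley groups}, arXiv:1908.06626.

\bibitem[FM]{FM} T. Finis and J. Matz, \emph{On the asymptotics of Hecke operators for reductive groups}, arXiv:1905.09078.

\bibitem[GV]{GV} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, Berlin, 1988.

\bibitem[Go]{Go} R. Godement, \emph{The spectral decomposition of cusp-forms}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 225--234.

\bibitem[Gr]{Gr} B. H. Gross, \emph{On the Satake isomorphism}, Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998, 223--237.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

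\bibitem[LM]{LM} E. Lapid and W. M\"uller, \emph{Spectral asymptotics for arithmetic quotients of $\SL(n,\R)/\operatorname{SO}(n)$}, Duke Math. J. \textbf{149} (2009), 117--155.

\bibitem[LV]{LV} E. Lindenstrauss and A. Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. \textbf{17} (2007), 220--251.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[Mai]{Ma} A. Maiti, \emph{Weyl's law for arbitrary archimedean type}, arXiv:2210.05986.

\bibitem[MT]{MT} J. Matz and N. Templier, \emph{Sato--Tate equidistribution for families of Hecke--Maass forms on $\SL(n,\R)/\operatorname{SO}(n)$}, arXiv:1505.07285.

\bibitem[Mi]{Mi} S. D. Miller, \emph{On the existence and temperedness of cusp forms for $\SL_3(\Z)$}, J. Reine Angew. Math. \textbf{533} (2001), 127--169.

\bibitem[M\"u1]{Mu1} W. M\"uller, \emph{Weyl's law for the cuspidal spectrum of $\SL_n$}, Ann. of Math. (2) \textbf{165} (2007), 275--333.

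\bibitem[M\"u2]{Mu2} W. M\"uller, \emph{The Weyl law for congruence subgroups and arbitrary $K_\infty$-types}, arXiv:2302.02207.

\bibitem[PS]{PS} R. Phillips and P. Sarnak, \emph{On cusp forms for co-finite subgroups of $\operatorname{PSL}(2,\R)$}, Invent. Math. \textbf{80} (1985), 339--364.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, Boston, 1994.

\bibitem[Se]{Se} A. Selberg, \emph{Harmonic analysis}, Collected papers, Vol. I, Springer, Berlin, 1989.

\end{thebibliography}

\end{document}
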